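# Intrinsic brackets from square-zero variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Markl's theorem that the cochain complex of a (bi)algebra over a PROP carries a natural $L_\infty$-structure. The brackets are coefficients in the expansion of a homomorphism in finitely many square-zero variables. One further variable gives all the Jacobi identities at once. The only property of free PROPs used in the proof is the universal one.

### Conventions

We work over a field $\mathbf k$ of characteristic zero, although Theorem 6 and its proof are valid over any commutative ring. Nothing is assumed to be finite-dimensional. PROPs are homologically graded and obey the Koszul sign rule. The symbol $a*b$ stands for either the horizontal or the vertical composition. Maps of $\Sigma$-bimodules are linear, equivariant and homogeneous, and we compose them by juxtaposition.

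Given a homomorphism $U$ of PROPs, a *$U$-derivation* is a map $\theta$ with the same source and target such that
$$\theta(a*b)=\theta(a)*U(b)+(-1)^{|\theta||a|}\,U(a)*\theta(b).$$
Such a map vanishes on the units.

Put $[n]:=\{1,\dots,n\}$. For $I=\{i_1<\dots<i_k\}\subset[n]$, we write $F_I$ for the list $F_{i_1},\dots,F_{i_k}$ and $t_I$ for the product $t_{i_1}\cdots t_{i_k}$, with $t_\emptyset=1$.

## 1. Introduction and main results

Let $B$ be a (bi)algebra over a $\mathbf k$-linear PROP $\mathsf P$, that is, a vector space $V$ with a homomorphism $\alpha:\mathsf P\to\mathsf{End}_V$. Let $\rho:(\mathsf M,\partial)\to(\mathsf P,0)$ be a minimal model. In particular, $\mathsf M=\mathsf F(E)$ is free on a $\Sigma$-bimodule $E$, the derivation $\partial$ has degree $-1$ and square zero, and $\beta:=\alpha\rho$ satisfies $\beta\partial=0$.

Following [7], let $C^p_{\mathsf P}(V;V)$ be the space of $\beta$-derivations $\mathsf M\to\mathsf{End}_V$ of degree $1-p$. We write ${\uparrow}F$ for the cochain given by a derivation $F$, and ${\downarrow}$ for the inverse of ${\uparrow}$. The differential is $\delta_{\mathsf P}({\uparrow}F):={\uparrow}(F\partial)$, and its cohomology is $H^*_{\mathsf P}(B;B)$. Our aim is to reprove the main result of [7].

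**Theorem 1** (Markl). *The complex $(C^*_{\mathsf P}(V;V),\delta_{\mathsf P})$ carries a natural $L_\infty$-structure $(\delta_{\mathsf P},l_2,l_3,\dots)$, and $l_2$ induces a graded Lie bracket on $H^*_{\mathsf P}(B;B)$.*

Naturality is made precise in Proposition 7. Minimality plays no role, and $\mathsf{End}_V$ may be replaced by any PROP, so we also obtain the more general [7, Theorem 12]. The construction gives the following complement [7, Proposition 2 and Corollary 14].

**Proposition 2.** *If each element of $\partial(E)$ is a sum of monomials in at most $k$ generators, then $l_n=0$ for $n>k$. In particular, a quadratic model gives a dg Lie algebra.*

**Relation to previous results.** For operads, the theorem is due to van der Laan [5]. Markl's proof [7] puts a pre-Lie product on the derivations of $\mathsf M$ with values in the coproduct of $\mathsf M$ and $\mathsf{End}_V$. It passes to symmetric braces by the theorem of Oudom and Guin [9], and shows by induction that the braces descend to cochains. Merkulov and Vallette [8] gave two further proofs, which allow a differential in the target. The first of them goes through homotopy coprop(erad)s and the homotopy prop(erad) obtained by convolution.

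**Relation to dg manifolds.** Closest to this note is the second, geometric proof in [8]. There an enlarged space of morphisms out of a free PROP is shown to be a smooth dg manifold, and the brackets come from the correspondence between formal dg manifolds and $L_\infty$-algebras. For operads this picture appears in Kontsevich and Soibelman [4, Section 2], where the check that the odd vector field squares to zero is left to the reader. See also [2].

The geometric idea behind our proof belongs to these authors. It is also a known device to recover $L_\infty$-operations by graded polarization, and to encode their axioms with one extra odd parameter. This is recorded in [1, Section 4], and we know it from the work of Fresse and Willwacher, cf. [3].

Our simplification is to polarize the *homomorphism itself*, on all of $\mathsf M$ and before $\partial$ enters. Its expansion (Lemma 4) is immediate from freeness. One application of that expansion identifies the $n$-th Jacobi expression with a map composed with $\partial^2$. No intermediate structure has to be built: we need no braces, homotopy coprop(erad)s, cofree coalgebras, or rings of functions with vector fields on them. Nor do we need a theorem translating such a structure into an $L_\infty$-algebra. All sums in the proof are finite, and the only signs in the Jacobi identities come from reordering the variables.

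**The master equation.** In Section 5 we also recover the fact that the solutions $\kappa\in C^1_{\mathsf P}(V;V)$ of
$$0=\delta_{\mathsf P}\kappa+\tfrac1{2!}l_2(\kappa,\kappa)-\tfrac1{3!}l_3(\kappa,\kappa,\kappa)-\tfrac1{4!}l_4(\kappa,\kappa,\kappa,\kappa)+\cdots\tag{1}$$
are the deformations of $B$. The $n$-th term has the sign $-(-1)^{n(n+1)/2}$.

**Outline of the paper.** Section 2 is informal and is not used later. The existence proof consists of Lemma 4 in Section 3 and Theorem 6 in Section 4. The rest of Section 4 treats naturality and explicit formulas. Section 5 covers the master equation and targets with a differential. The Appendix verifies the usual change of signs under suspension.

## 2. The idea of the construction

Replace $\mu$ by $\mu+t_1f+t_2g$ in the associator $\mu(\mu\otimes1)-\mu(1\otimes\mu)$. Up to sign, the coefficient of $t_1t_2$ is the Gerstenhaber bracket of $f$ and $g$.

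For a general PROP, the elements of $\partial(E)$ take the place of the associator. So we perturb $\beta$ on the generators by $\sum t_iF_i$, extend the result to a homomorphism $U$, and take the coefficients of $U\partial$ on $E$ as the brackets.

Now let $\tau$ be an odd variable. Since $\partial$ is a derivation, $U+\tau U\partial$ is again a homomorphism. It is a perturbation of $\beta$ of the same kind, in which the brackets of the $F_i$ occur as additional directions. Composing it with $\partial$ therefore produces brackets of brackets as the coefficient of $\tau$. But that coefficient is $U\partial^2=0$.

## 3. Expansions of homomorphisms

In this section and the next, $\mathsf M=\mathsf F(E)$ is any free PROP and $\beta:\mathsf M\to\mathcal E$ is any homomorphism of PROPs. We denote by $W$ the graded space of $\beta$-derivations.

For a unital graded commutative algebra $R$, extension of scalars gives a PROP $R\otimes\mathcal E$ with
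$$(r\otimes a)*(s\otimes b)=(-1)^{|a||s|}\,rs\otimes(a*b).$$
Algebra maps $R\to R'$ induce homomorphisms of these PROPs. We regard maps into $\mathcal E$ as maps into $1\otimes\mathcal E$, and we multiply maps by elements of $R$ from the left.

Let $U:\mathsf M\to R\otimes\mathcal E$ be a homomorphism and $\theta:\mathsf M\to R\otimes\mathcal E$ a map. If $r\in R$ has degree $-|\theta|$ and $r^2=0$, then
$$(U+r\theta)(a)*(U+r\theta)(b)=U(a*b)+r\big(\theta(a)*U(b)+(-1)^{|\theta||a|}U(a)*\theta(b)\big).\tag{2}$$
Hence *$U+r\theta$ is a homomorphism whenever $\theta$ is a $U$-derivation.*

For $R=\mathbf k[t]/(t^2)$, formula (2) identifies the elements of $W$ of degree $-|t|$ with the homomorphisms that reduce to $\beta$ modulo $t$. Since $\mathsf M$ is free, *each map $E\to\mathcal E$ therefore extends to exactly one element of $W$.*

**Definition 3.** For $F_1,\dots,F_n\in W$, let $\Lambda$ be the graded commutative algebra with generators $t_i$ of degree $-|F_i|$ and relations $t_i^2=0$. It has the basis $\{t_I\}_{I\subset[n]}$. Let $U:\mathsf M\to\Lambda\otimes\mathcal E$ be the homomorphism that agrees on $E$ with $\beta+\sum_it_iF_i$. We denote by
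$$\langle F_1,\dots,F_n\rangle:\mathsf M\to\mathcal E$$
the coefficient of $t_1\cdots t_n$ in $U$.

This map has degree $\sum|F_i|$. We have $\langle\ \rangle=\beta$ and, by (2), $\langle F\rangle=F$.

**Lemma 4.** *Let $r_1,\dots,r_n\in R$ satisfy $|r_i|=-|F_i|$ and $r_i^2=0$. The homomorphism $\mathsf M\to R\otimes\mathcal E$ that agrees on $E$ with $\beta+\sum_ir_iF_i$ equals*
$$\sum_{I\subset[n]}r_I\,\langle F_I\rangle.\tag{3}$$
*Moreover, $\langle F_1,\dots,F_n\rangle$ is graded symmetric and multilinear.*

*Proof.* Setting $t_j=0$ for $j\notin I$ leaves the coefficient of $t_I$ unchanged and turns $U$ into the homomorphism that defines $\langle F_I\rangle$. Thus $U=\sum_It_I\langle F_I\rangle$. Applying the algebra map $\Lambda\to R$, $t_i\mapsto r_i$, gives (3).

Reordering the pairs $(t_i,F_i)$ does not change $U$, and it multiplies $t_1\cdots t_n$ by the Koszul sign. This proves the symmetry.

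If $F_1=aF+bG$ with $a,b\in\mathbf k$, write $t_1F_1=(at_1)F+(bt_1)G$ and apply (3) to the elements $at_1,bt_1,t_2,\dots,t_n$. The first two have product zero. So the coefficient of $t_1\cdots t_n$ is $a\langle F,F_2,\dots,F_n\rangle+b\langle G,F_2,\dots,F_n\rangle$. ∎

## 4. Brackets

Let $\partial$ be a derivation of $\mathsf M$ of degree $-1$ with $\partial^2=0$ and $\beta\partial=0$.

**Definition 5.** Let $q(F_1,\dots,F_n)\in W$ be the derivation that agrees on $E$ with $\langle F_1,\dots,F_n\rangle\partial$.

By Lemma 4, these operations are multilinear and graded symmetric. They have degree $-1$, and $q(\ )=0$ because $\beta\partial=0$. For a decomposition $I_1\sqcup\dots\sqcup I_k=[n]$, define a sign by
$$t_{I_1}\cdots t_{I_k}=\epsilon(I_1,\dots,I_k)\,t_1\cdots t_n.$$
It is the Koszul sign of the corresponding permutation of $F_1,\dots,F_n$.

**Theorem 6.** *We have $q(F)=F\partial$ and, for all $n\ge1$,*
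$$\sum_{I\sqcup J=[n],\ I\ne\emptyset}\epsilon(I,J)\,q\big(q(F_I),F_J\big)=0.\tag{4}$$

*Proof.* Take $U$ as in Definition 3, and adjoin to $\Lambda$ one more graded commuting variable $\tau$, of degree $1$ and square zero. The map $U\partial$ is a $U$-derivation, so $U+\tau U\partial$ is a homomorphism by (2). On $E$ it agrees with
$$\beta+\sum_{I\ne\emptyset}(\tau t_I)\,q(F_I)+\sum_it_iF_i.$$
The elements $\tau t_I$ and $t_i$ have square zero and the required degrees, so Lemma 4 applies. Any product containing $\tau$ twice vanishes, and (3) becomes
$$U+\tau U\partial=U+\sum_{I\neq\emptyset}\sum_J\tau\,t_It_J\,\langle q(F_I),F_J\rangle.$$
Comparing the coefficients of $\tau t_1\cdots t_n$, we find that, on all of $\mathsf M$,
$$\langle F_1,\dots,F_n\rangle\partial=\sum_{I\sqcup J=[n],\ I\ne\emptyset}\epsilon(I,J)\,\langle q(F_I),F_J\rangle.\tag{5}$$

For $n=1$ this says $F\partial=q(F)$. For general $n$, precompose (5) with $\partial$ and restrict to $E$. The left side vanishes since $\partial^2=0$. The right side becomes the restriction of the sum in (4). That sum lies in $W$ and vanishes on $E$, so it is zero. ∎

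Thus $W$ is an $L_\infty$-algebra in the symmetric convention. Lemma 4 also gives its naturality in both $\mathcal E$ and $\mathsf M$.

**Proposition 7.** *(i) For a homomorphism $\gamma:\mathcal E\to\mathcal E'$, the map $F\mapsto\gamma F$ commutes with all the brackets.*

*(ii) Let $\varphi:(\mathsf F(E'),\partial')\to(\mathsf M,\partial)$ be a homomorphism of dg PROPs, and let $W'$ be the space of $\beta\varphi$-derivations. Then $F\mapsto F\varphi$ is the linear part of an $L_\infty$-morphism $W\to W'$.*

*(iii) Two choices of generators of $\mathsf M$ give $L_\infty$-isomorphic structures on $W$, and the same binary bracket on its homology.*

*Proof.* (i) The homomorphism defining $\langle\gamma F_1,\dots,\gamma F_n\rangle$ is $(\mathrm{id}\otimes\gamma)U$.

(ii) For $n\ge 1$, let $\varphi^*(F_1,\dots,F_n)\in W'$ agree on $E'$ with $\langle F_1,\dots,F_n\rangle\varphi$. In particular $\varphi^*(F)=F\varphi$. On $E'$, the homomorphism $U\varphi$ agrees with $\beta\varphi+\sum_{I\ne\emptyset}t_I\varphi^*(F_I)$. So Lemma 4 gives
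$$\langle F_1,\dots,F_n\rangle\varphi=\sum\epsilon(I_1,\dots,I_k)\,\langle\varphi^*(F_{I_1}),\dots,\varphi^*(F_{I_k})\rangle,$$
summed over the unordered partitions of $[n]$ into nonempty blocks. Precompose with $\partial'$, use $\varphi\partial'=\partial\varphi$ and (5), and restrict to $E'$. The result is
$$\sum\epsilon(I,J)\,\varphi^*\big(q(F_I),F_J\big)=\sum\epsilon(I_1,\dots,I_k)\,q'\big(\varphi^*(F_{I_1}),\dots,\varphi^*(F_{I_k})\big),$$
which is the defining equation of an $L_\infty$-morphism.

(iii) Take $\varphi=\mathrm{id}$ in (ii). The linear part is the identity, so the morphism is an isomorphism. For cycles $F,G$, the equation with $n=2$ reads $q(F,G)=q'(F,G)+\varphi^*(F,G)\partial$. ∎

*Proof of Theorem 1.* Take $\mathcal E=\mathsf{End}_V$ and $\beta=\alpha\rho$. Put
$$l_n(f_1,\dots,f_n):=(-1)^{\nu(f_1,\dots,f_n)}\,{\uparrow}q({\downarrow}f_1,\dots,{\downarrow}f_n),\qquad\nu(f_1,\dots,f_n):=\sum_a(n-a)|f_a|.\tag{6}$$
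Then $l_n$ has degree $2-n$, and $l_1=\delta_{\mathsf P}$ by Theorem 6. This standard suspension turns graded symmetry into graded antisymmetry, and (4) into the $L_\infty$-axioms; the signs are checked in the Appendix. Naturality is Proposition 7.

The axiom for $n=2$ says that $l_2$ is a chain map. The axiom for $n=3$ says that the Jacobi expression of three cocycles is a coboundary. Hence $l_2$ induces a graded Lie bracket on $H^*_{\mathsf P}(B;B)$. ∎

To compute the brackets, recall that $\mathsf M$ is spanned by monomials $\Gamma(e_1,\dots,e_k)$. Such a monomial is built from generators $e_1,\dots,e_k\in E$, written in this order, by means of compositions, units and permutations.

**Proposition 8.** *We have*
$$\langle F_1,\dots,F_n\rangle\,\Gamma(e_1,\dots,e_k)=\sum_{v:[n]\hookrightarrow[k]}(-1)^{s(v)}\,\Gamma(x_1,\dots,x_k).\tag{7}$$
*Here $x_{v(i)}=F_i(e_{v(i)})$, $x_j=\beta(e_j)$ for $j$ outside the image of $v$, and*
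$$s(v)=\sum_i|F_i|\big(|e_1|+\dots+|e_{v(i)-1}|\big)+\sum_{i<j,\ v(i)<v(j)}|F_i||F_j|.$$

*Proof.* Expand $U\Gamma(e_1,\dots,e_k)=\Gamma(Ue_1,\dots,Ue_k)$ by multilinearity. A term containing every $t_i$ amounts to a choice of distinct places $v(i)$. Moving the $t_i$ to the front, in increasing order, gives the sign. ∎

Applied to the monomials of $\partial e$ for $e\in E$, this is, up to signs, the sum over decorated graphs of [7, Section 2].

*Proof of Proposition 2.* The sum (7) is empty when $n>k$. ∎

**Example 9.** Let $(V,\mu,\Delta)$ be an associative bialgebra. The model used in [7, Section 6] has a generator $\xi$ whose differential is the compatibility relation
$$\Delta\mu-(\mu\otimes\mu)\,\sigma\,(\Delta\otimes\Delta),$$
where $\sigma$ interchanges the two middle factors. Regard $f,g:V^{\otimes2}\to V$ as cochains of degree $1$. Substitute $\mu+t_1f+t_2g$ for $\mu$, take the coefficient of $t_1t_2$, and apply the sign in (6). This gives
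$${\downarrow}l_2(f,g)(\xi)=(f\otimes g+g\otimes f)\,\sigma\,(\Delta\otimes\Delta),$$
in agreement with the computation in [7].

## 5. Deformations and strongly homotopy algebras

We return to the setting of Section 1, with $\mathsf P$ and $V$ concentrated in degree $0$ and $\mathsf M$ non-negatively graded.

**Proposition 10.** *For $\kappa\in C^1_{\mathsf P}(V;V)$, let $U_\kappa:\mathsf M\to\mathsf{End}_V$ be the homomorphism that agrees on $E$ with $\beta-{\downarrow}\kappa$. The series (1) is finite on each generator, and it vanishes if and only if $U_\kappa\partial=0$. Its solutions are thus in bijection with the $\mathsf P$-(bi)algebra structures on $V$, with $\kappa=0$ corresponding to $B$.*

*Proof.* Put $F:=-{\downarrow}\kappa$, a derivation of degree $0$. Expanding $U_\kappa$ on a monomial gives one term for each set of places at which $F$ is applied. Formula (7) with $F_1=\dots=F_n=F$ counts each set of $n$ places $n!$ times. Hence $U_\kappa=\sum_n\frac1{n!}\langle F,\dots,F\rangle$, and the sum is finite on each monomial. By (6), we have on $E$
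$$U_\kappa\partial=\sum_{n\ge1}\frac1{n!}\,q(F,\dots,F)=\sum_{n\ge1}\frac{(-1)^{n(n+1)/2}}{n!}\,{\downarrow}l_n(\kappa,\dots,\kappa).$$
Up to suspension, this is the negative of the series (1). Being a $U_\kappa$-derivation, $U_\kappa\partial$ vanishes as soon as it vanishes on $E$.

Finally, every homomorphism $\mathsf M\to\mathsf{End}_V$ is $U_\kappa$ for a unique $\kappa$. It annihilates the image of $\partial$ exactly when it factors through $H_0(\mathsf M)\cong\mathsf P$. ∎

Theorem 6 extends to a target with a differential $d$ and a homomorphism $\beta$ satisfying $\beta\partial=d\beta$. This is the generality of [8], and it includes strongly homotopy (bi)algebras. For a map $G:\mathsf M\to\mathcal E$, put
$$DG:=G\partial-(-1)^{|G|}dG,$$
so that $D^2=0$ and $D\beta=0$. Let $q(F_1,\dots,F_n)$ now agree on $E$ with $D\langle F_1,\dots,F_n\rangle$.

Extend $d$ by $d(r\otimes a)=(-1)^{|r|}r\otimes da$. Then $U\partial-dU=\sum_It_I\,D\langle F_I\rangle$ is a $U$-derivation. Using it in place of $U\partial$ in the proof of Theorem 6 gives (5) with $D\langle F_1,\dots,F_n\rangle$ on the left. Thus $q(F)=DF$, and applying $D$ once more gives (4).

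## Appendix: The signs of the suspension

For cochains $f=(f_1,\dots,f_n)$ and a permutation $\sigma$, let $f_\sigma$ be the permuted list. Let $\chi(\sigma)$ be the signature of $\sigma$ times its Koszul sign for the $f_a$. The definition of an $L_\infty$-algebra [6, Definition 2.1] requires $l_n(f_\sigma)=\chi(\sigma)\,l_n(f)$ and
$$\sum_{I\sqcup J=[n],\ I\neq\emptyset}\chi(\sigma)(-1)^{i(j-1)}\,l_j\big(l_i(f_I),f_J\big)=0.\tag{8}$$
In (8), $i$ is the cardinality of $I$, $j=n-i+1$, and $\sigma$ is the unshuffle with $f_\sigma=(f_I,f_J)$.

Let $\epsilon(\sigma)$ be the Koszul sign for the derivations $F_a={\downarrow}f_a$. Then
$$\chi(\sigma)(-1)^{\nu(f_\sigma)}=\epsilon(\sigma)(-1)^{\nu(f)}.\tag{9}$$
Indeed, interchanging adjacent cochains of degrees $p$ and $p'$ multiplies the left side by $(-1)^{pp'+1}(-1)^{p+p'}$ and the right side by $(-1)^{(1-p)(1-p')}$, and these factors are equal. By (9), the symmetry of $q$ gives the antisymmetry of $l_n$.

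Since $l_i(f_I)$ has degree $2-i+\sum_{a\in I}|f_a|$, we have
$$\nu(f_I)+\nu\big(l_i(f_I),f_J\big)\equiv\nu(f_\sigma)+i(j-1)\pmod2.$$
By (6) and (9), the term of (8) indexed by $(I,J)$ therefore equals
$$(-1)^{\nu(f)}\,\epsilon(I,J)\,{\uparrow}q\big(q(F_I),F_J\big).$$
So (8) follows from (4).
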